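\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}[1]{\mathbbm{1}_{\{#1\}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\DeclareMathOperator{\Var}{Var}

\title[Almost sure convergence of polynomial chaoses]{A short proof of Adamczak's theorem on almost sure convergence of polynomial chaoses}
\author{Claude}
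\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczak found conditions on independent random variables, necessary and sufficient in the i.i.d.\ case, under which almost sure convergence of tetrahedral polynomials of bounded degree passes to each homogeneous part. We give a short, self-contained proof of this theorem, for coefficients in any separable Banach space. In place of decoupling inequalities we use one differentiation, which shows that the Euler operator preserves almost sure convergence to zero.

The same argument extends his reverse triangle inequality for tails to variables which are not identically distributed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Polynomials in independent random variables which are affine in each variable separately are called tetrahedral. They are discrete analogues of multiple stochastic integrals, and we refer to \cite{KW,OD} for their general theory. A basic question is whether the homogeneous parts of such a polynomial are controlled by the polynomial itself. For centered variables and $L_2$ norms the answer is given by orthogonality. For almost sure convergence orthogonality does not help, and the answer depends on the underlying distributions.

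The purpose of this note is to give a simple proof of the main theorem on this question, which is due to Adamczak \cite{A}. We begin by recalling what is known.

\subsection{Results by Poly, Zheng and Adamczak}

Let $\X=(X_i)_{i\in\N}$ be a sequence of independent real random variables. Poly and Zheng \cite[Theorem 1.3]{PZ} considered the case where $\E X_i=0$, $\E X_i^2=1$ and $\sup_i\E|X_i|^{2+\delta}<\infty$ for some $\delta>0$. They proved that if tetrahedral series in $\X$, of bounded degree and with square summable coefficients, converge almost surely to a series of the same kind, then so do their homogeneous parts.

Adamczak \cite{A} named this phenomenon the convergence decomposition property. He showed that it can be tested on polynomials of degree one, and that it extends to vector coefficients. From this he derived a sufficient condition which requires no moments, and proved that the condition is necessary for i.i.d.\ sequences. His argument rests on the two-sided decoupling inequality for tails of Banach space valued $U$-statistics of de la Pe\~na and Montgomery-Smith \cite{dlPMS}. We know of no other proof of these results.

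Below we prove them from first principles. The separate results of \cite{A} on Poisson integrals are not discussed here. All references to \cite{A} are to the arXiv version of September 2019.

\section{Results for independent random variables}\label{sec:results}

\subsection{Preliminaries}\label{sec:prel}

Throughout, $\X'=(X_i')_{i\in\N}$ is an independent copy of $\X$, and $(E,\|\cdot\|)$ is a separable Banach space, regarded as a real one. A \emph{tetrahedral polynomial} with coefficients in $E$ is a finite sum
\[
 f(x)=\sum_{I}a_I\prod_{i\in I}x_i,\qquad x\in\R^{\N},
\]
over finite sets $I\subset\N$, with $a_I\in E$. The terms with $|I|=k$ form its \emph{homogeneous part} of degree $k$, denoted by $\Pi_kf$.

\begin{defi}
We let $Q_k(\X,E)$ be the closure, for convergence in probability, of the space of all variables $\Pi_kf(\X)$. We write $Q_k(\X)=Q_k(\X,\R)$.
\end{defi}

\begin{defi}
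The sequence $\X$ has the \emph{convergence decomposition property} (CDP) \emph{in $E$} if the following holds for every $d\in\N$. Whenever $Z_{n,k}\in Q_k(\X,E)$ for $1\le n\le\infty$, $0\le k\le d$, and
\[
 \sum_{k=0}^d Z_{n,k}\to\sum_{k=0}^d Z_{\infty,k}\quad\text{a.s.},
\]
we have $Z_{n,k}\to Z_{\infty,k}$ a.s.\ for each $k\le d$. For $E=\R$ we simply say that $\X$ has the CDP.
\end{defi}

The following reduction to degree one combines Lemma 5.1 and Propositions 2.4 and 2.6 of \cite{A}.

\begin{prop}\label{prop:reduction}
For any sequence $\X$ of independent random variables the following are equivalent:
\begin{enumerate}[(i)]
\item $1\notin Q_1(\X)$, that is, no sequence of finite linear combinations of the $X_i$ tends to $1$ in probability;
\item $\X$ has the CDP in every separable Banach space;
\item $\X$ has the CDP;
\item the spaces $Q_k(\X)$, $k\in\N$, are linearly independent.
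\end{enumerate}
\end{prop}

\subsection{Main results}\label{sec:main}

The main theorem is Theorem 2.8 of \cite{A}.

\begin{theorem}\label{thm:general}
Let $\X$ be a tight sequence of independent random variables. Suppose that there are $\delta,t_0>0$ and $C\ge0$ such that for all $i\in\N$ and $t\in(0,t_0]$,
\begin{equation}\label{eq:anti}
 \p(|X_i-X_i'|\ge\delta)\ge\delta
\end{equation}
and
\begin{equation}\label{eq:drift}
 \big|\E X_i\Ind{|X_i|\le 1/t}\big|\le C\Big(\frac1t\,\p(|X_i|>1/t)+t\Var\big(X_i\Ind{|X_i|\le 1/t}\big)\Big).
\end{equation}
Then $\X$ has the CDP in every separable Banach space.
\end{theorem}

\begin{remark}
In \cite{A} the first hypothesis reads $\sup_x\p(|X_i|\in(x-\delta,x+\delta))\le1-\delta$. This implies \eqref{eq:anti}, as one sees by conditioning on $X_i'$ and taking $x=|X_i'|$. So does the variant with $X_i$ in place of $|X_i|$.
\end{remark}

The next two statements are Corollary 2.9 and Theorem 2.12 of \cite{A}. The first contains the result of Poly and Zheng.

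\begin{cor}\label{cor:ui}
If $\E X_i=0$ and $\E X_i^2=1$ for all $i$, and the variables $X_i^2$ are uniformly integrable, then $\X$ has the CDP.
\end{cor}

\begin{theorem}\label{thm:iid}
An i.i.d.\ sequence $\X$ has the CDP if and only if $X_0$ satisfies \eqref{eq:drift} for some $C\ge0$ and all sufficiently small $t>0$.
\end{theorem}

Our proof also yields a tail estimate, obtained in \cite[Corollary 2.15]{A} for i.i.d.\ sequences.

\begin{cor}\label{cor:tails}
Let $\X$ have the CDP and let $d\in\N$. There is a constant $K$, depending only on $d$ and the law of $\X$, such that for every $E$, all $Z_k\in Q_k(\X,E)$ and all $u>0$,
\[
 \sum_{k=0}^d\p(\|Z_k\|\ge u)\le K\,\p(\|Z_0+\dots+Z_d\|\ge u/K).
\]
\end{cor}

\section{Further comments}

\subsection{Overview of the proof}

Consider the Euler operator
\begin{equation}\label{eq:Euler}
 Df(x)=\sum_i x_i\,\partial_if(x)=\sum_k k\,\Pi_kf(x).
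\end{equation}
Since its eigenvalues separate the homogeneous parts, it is enough to show that $f_n(\X)\to0$ a.s.\ implies $Df_n(\X)\to0$ a.s. Resampling a random set of coordinates shows that $f_n$ tends to zero on the line through $\X$ and $\X'$. Hence so does its derivative along this line at $\X$. Whatever the degree of $f_n$, this derivative is \emph{affine} in $\X'$, and its constant term is $-Df_n(\X)$. The hypothesis on linear forms therefore applies to it directly.

This observation is what we believe to be new. It replaces the passage to $U$-statistics, both directions of the decoupling theorem and the induction on the degree in \cite{A}. The only fact about polynomials of higher degree that we need is a fourth moment bound for Bernoulli variables, proved in a few lines in the appendix. For linear forms, an estimate of characteristic functions replaces the criterion for triangular arrays in \cite[Proposition 5.4]{A}.

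The other ingredients are borrowed. Resampling followed by interpolation in the resampling parameter is the method of Poly and Zheng \cite{PZ}. The Euler operator also appears implicitly in their Theorem 1.4, on finitely many centered variables. They average over the resampled values, which requires moments. We average only over the choice of coordinates, as de la Pe\~na and Montgomery-Smith do, and Lemma \ref{le:small-ball}(a) is a version of Lemma 2 and inequality (13) in \cite{dlPMS}. From \cite{A} we take the idea of reducing to degree one, the use of norming functionals and of finite approximations, the symmetrization of linear forms, and the construction proving necessity in Theorem \ref{thm:iid}. The estimate of characteristic functions is classical in the theory of sums of independent variables, see \cite{P}.

\subsection{Organisation of the article}

Proposition \ref{prop:reduction} is proved in Section \ref{sec:proof-reduction}, and the results of Section \ref{sec:main} in Section \ref{sec:proof-main}. Appendix \ref{app:Bernoulli} contains the estimate for Bernoulli variables.

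\section{Proofs of results for independent random variables}

\subsection{Two lemmas and the proof of Proposition \ref{prop:reduction}}\label{sec:proof-reduction}

\begin{lemma}\label{le:small-ball}
\textup{(a)} Let $t\in(0,1)$ and let $\theta=(\theta_i)_{i\in\N}$ be i.i.d.\ with $\p(\theta_i=1)=1-\p(\theta_i=0)=t$. For each $d$ there is $c=c(d,t)>0$ such that every tetrahedral polynomial $g$ of degree at most $d$, with coefficients in any $E$, satisfies
\[
 \p\big(\|g(\theta)\|\ge\tfrac12\|g(t,t,\dots)\|\big)\ge c.
\]
\textup{(b)} If $1\notin Q_1(\X)$, there is $\varepsilon>0$ such that for any $E$ and any finitely many $b,a_0,a_1,\ldots\in E$,
\[
 \p\Big(\Big\|b+\sum_ia_iX_i\Big\|\ge\varepsilon\|b\|\Big)\ge\varepsilon.
\]
\end{lemma}

\begin{proof}
Applying a functional of norm one which attains the norm of $g(t,t,\dots)$, respectively of $b$, we may assume that $E=\R$. Part (a) is then standard, see Appendix \ref{app:Bernoulli}. In (b) the case $b=0$ is trivial, so we may take $b=1$. If no $\varepsilon$ worked, there would be linear forms $L_n$ with $\p(|1+L_n(\X)|\ge1/n)<1/n$, and $-L_n(\X)$ would tend to $1$ in probability.
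\end{proof}

Thus, for polynomials $g_n$ of degree at most $d$, $g_n(\theta)\to0$ a.s.\ forces $g_n(t,t,\dots)\to0$. Likewise, in the setting of (b), if affine forms in $\X$ tend to zero a.s., then so do their constant terms. These two facts give the key lemma.

\begin{lemma}\label{le:Euler}
Assume that $1\notin Q_1(\X)$. Let $f_n$ be tetrahedral polynomials of degree at most $d$ with coefficients in $E$. If $f_n(\X)\to0$ a.s., then $Df_n(\X)\to0$ a.s.
\end{lemma}

\begin{proof}
Put
\[
 F_n(t)=f_n\big(\X+t(\X'-\X)\big),\qquad t\in\R.
\]
Fix $t\in(0,1)$, and take $\theta$ as in Lemma \ref{le:small-ball}(a), independent of $(\X,\X')$. The sequence $(X_i+\theta_i(X_i'-X_i))_{i}$ has the same law as $\X$, so
\begin{equation}\label{eq:resample}
 g_n(\theta):=f_n\big((X_i+\theta_i(X_i'-X_i))_{i}\big)\to0\quad\text{a.s.}
\end{equation}
By Fubini's theorem, for almost every value of $(\X,\X')$ this holds a.s.\ in $\theta$. For such a value, $g_n$ is a tetrahedral polynomial of degree at most $d$ with $g_n(t,t,\dots)=F_n(t)$. Lemma \ref{le:small-ball}(a) therefore gives $F_n(t)\to0$ a.s.

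Now $F_n$ is a polynomial in $t$ of degree at most $d$. By Lagrange interpolation, $F_n'(0)$ is a fixed linear combination of its values at $d+1$ fixed points of $(0,1)$. Hence $F_n'(0)\to0$ a.s. By the chain rule and \eqref{eq:Euler},
\begin{equation}\label{eq:derivative}
 F_n'(0)=-Df_n(\X)+\sum_i\partial_if_n(\X)\,X_i'.
\end{equation}
Using Fubini's theorem again, for almost every value of $\X$ the right-hand sides are affine forms in $\X'$ which tend to zero a.s. By Lemma \ref{le:small-ball}(b), their constant terms $-Df_n(\X)$ tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
The implication (ii)$\Rightarrow$(iii) is trivial. For (iii)$\Rightarrow$(iv), apply the CDP to a constant sequence, with all $Z_{\infty,k}=0$. Since $1\in Q_0(\X)$, (iv) implies (i).

Assume (i), and let $Z_{n,k}$ be as in the definition of the CDP in $E$. Subtracting the limits, we may suppose that all $Z_{\infty,k}$ vanish. Choose tetrahedral polynomials $f_n$ of degree at most $d$ with
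\[
 \p\big(\|Z_{n,k}-\Pi_kf_n(\X)\|>2^{-n}\big)\le2^{-n},\qquad k=0,\dots,d.
\]
By the Borel--Cantelli lemma $Z_{n,k}-\Pi_kf_n(\X)\to0$ a.s., and so $f_n(\X)\to0$ a.s. The operator $D$ preserves the class of tetrahedral polynomials of degree at most $d$, so Lemma \ref{le:Euler} can be iterated:
\[
 D^jf_n(\X)=\sum_{k=0}^dk^j\,\Pi_kf_n(\X)\to0\quad\text{a.s.},\qquad j=0,\dots,d.
\]
The Vandermonde matrix $(k^j)_{j,k=0}^d$, with $0^0=1$, is invertible. Thus $\Pi_kf_n(\X)\to0$, and hence $Z_{n,k}\to0$, a.s.\ for every $k$.
\end{proof}

\subsection{Proofs of results from Section \ref{sec:main}}\label{sec:proof-main}

For a real random variable $Y$ write
\[
 \bar Y=Y\Ind{|Y|\le1},\qquad m(Y)=\E\bar Y,\qquad v(Y)=\p(|Y|>1)+\Var\bar Y.
\]
Multiplied by $t$, condition \eqref{eq:drift} reads $|m(tX_i)|\le Cv(tX_i)$, and in this form it extends to all $t\in[-t_0,t_0]$. For finitely many independent variables $Y_i$ and $0<u\le1$, the union bound and Chebyshev's inequality give
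\begin{equation}\label{eq:Chebyshev}
 \p\Big(\Big|\sum_iY_i-\sum_im(Y_i)\Big|>u\Big)\le u^{-2}\sum_iv(Y_i).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:reduction} it suffices to show that $1\notin Q_1(\X)$. Suppose, to the contrary, that finite sums $S_n=\sum_ia_{n,i}X_i$ tend to $1$ in probability. Set
\[
 Y_{n,i}=a_{n,i}X_i,\qquad Y_{n,i}'=a_{n,i}X_i',\qquad w_{n,i}=\E\min\big((Y_{n,i}-Y_{n,i}')^2,1\big).
\]
Denote characteristic functions by $\varphi$. Since $1-x\le-\log x$,
\[
 \sum_i\E\big(1-\cos (s(Y_{n,i}-Y_{n,i}'))\big)=\sum_i\big(1-|\varphi_{Y_{n,i}}(s)|^2\big)\le-\log|\varphi_{S_n}(s)|^2\to0
\]
uniformly in $s\in[0,1]$. Integrating over $s$ and using $1-\frac{\sin y}{y}\ge\frac17\min(y^2,1)$, we get $\sum_iw_{n,i}\to0$. By \eqref{eq:anti} we have $w_{n,i}\ge\delta\min(\delta^2a_{n,i}^2,1)$, so
\begin{equation}\label{eq:small}
 \sum_ia_{n,i}^2\to0.
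\end{equation}
Together with tightness this shows that for large $n$ and all $i$, $|a_{n,i}|\le t_0$ and $\p(|Y_{n,i}|\le\frac12)\ge\frac12$. For such $n$, dropping the indices,
\begin{align*}
 \tfrac12\,\p(|Y|>1)&\le\p\big(|Y|>1,\ |Y'|\le\tfrac12\big)\le\p\big(|Y-Y'|>\tfrac12\big)\le4w,\\
 2\Var\bar Y&=\E(\bar Y-\bar Y')^2\le4w+2\,\p(|Y|>1)\le20w.
\end{align*}
In the second line we used that $(\bar Y-\bar Y')^2$ is at most $4\min((Y-Y')^2,1)$ if $|Y|,|Y'|\le1$, and at most $1$ otherwise. Hence $\sum_iv(Y_{n,i})\le18\sum_iw_{n,i}\to0$, and then $\sum_i|m(Y_{n,i})|\to0$ by \eqref{eq:drift}. Now \eqref{eq:Chebyshev} gives $S_n\to0$ in probability, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ui}]
The variables $W_i=(X_i-X_i')^2$ are uniformly integrable and have mean $2$. Choose $R\ge1$ with $\E W_i\Ind{W_i>R}\le\frac12$ for all $i$. Then $2\le1+R\,\p(W_i\ge1)+\frac12$, so \eqref{eq:anti} holds with $\delta=1/(2R)$. The derivation of \eqref{eq:small} used no other hypothesis. Thus, if $S_n=\sum_ia_{n,i}X_i\to1$ in probability, then $\E S_n^2=\sum_ia_{n,i}^2\to0$, which is impossible. Hence $1\notin Q_1(\X)$.
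\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Assume \eqref{eq:drift}. If $X_0$ is a.s.\ constant, then \eqref{eq:drift} forces $X_0=0$, and $1\notin Q_1(\X)=\{0\}$. Otherwise \eqref{eq:anti} holds for small $\delta$, and Theorem \ref{thm:general} applies.

If the condition fails, there are real numbers $a_n\to0$ with $\mu_n:=m(a_nX_0)>n\,v(a_nX_0)$. By bounded convergence $\mu_n\to0$. For $k_n=\lceil1/\mu_n\rceil$ we thus have $k_n\mu_n\to1$ and $k_nv(a_nX_0)\to0$. By \eqref{eq:Chebyshev}, $a_n(X_1+\dots+X_{k_n})\to1$ in probability. So $1\in Q_1(\X)$, and the CDP fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
Since $1\notin Q_1(\X)$, we can take $\varepsilon$ from Lemma \ref{le:small-ball}(b). Write $U\prec V$ if $\p(\|U\|>Ku)\le K\p(\|V\|>u)$ for all $u>0$, with $K$ depending only on $d$ and $\varepsilon$. This relation is transitive, and it is preserved by taking fixed linear combinations on the left.

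Let $f$ be tetrahedral of degree at most $d$, and let $F(t)=f(\X+t(\X'-\X))$. Applied to the polynomial in \eqref{eq:resample}, conditionally on $(\X,\X')$, Lemma \ref{le:small-ball}(a) gives $F(t)\prec f(\X)$ at each interpolation point $t$. Hence $F'(0)\prec f(\X)$. Applied to \eqref{eq:derivative}, conditionally on $\X$, Lemma \ref{le:small-ball}(b) gives $Df(\X)\prec F'(0)$. Therefore $D^jf(\X)\prec f(\X)$ for $j\le d$, and inverting the Vandermonde matrix we get $\Pi_kf(\X)\prec f(\X)$ for $k\le d$.

Finally choose $f_n$ of degree at most $d$ with $\Pi_kf_n(\X)\to Z_k$ in probability for each $k$. The portmanteau theorem yields $\p(\|Z_k\|>Ku)\le K\p(\|Z_0+\dots+Z_d\|\ge u)$ for all $u>0$. It remains to sum over $k$ and enlarge $K$.
\end{proof}

\appendix

\section{Polynomials in Bernoulli variables}\label{app:Bernoulli}

We prove Lemma \ref{le:small-ball}(a) for $E=\R$. The argument is the usual proof of Bonami's lemma \cite{B}, followed by the Paley--Zygmund inequality; see \cite[Section 9.1]{OD}.

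Let $\xi_i=(\theta_i-t)/\sqrt{t(1-t)}$, $\kappa=\E\xi_0^4\ge1$ and $L=16\kappa$. We claim that every real tetrahedral polynomial $H$ in $(\xi_i)$ of degree at most $d$ satisfies
\begin{equation}\label{eq:Bonami}
 \E H^4\le L^d(\E H^2)^2.
\end{equation}
This is clear for constants, and we use induction on the number of variables, for all $d$ at once. Write $H=A+\xi B$, where $\xi$ is the last variable, and $A$, $B$ are polynomials in the others, of degrees at most $d$ and $d-1$. Put $\alpha=\E A^2$ and $\beta=\E B^2$, so that $\E H^2=\alpha+\beta$. Expand $H^4$ and use $\E\xi=0$, $\E\xi^2=1$ and $4AB^3\xi^3\le2A^2B^2\xi^2+2B^4\xi^4$. With the Cauchy--Schwarz inequality and the induction hypothesis this gives
\[
 \E H^4\le\E A^4+8\,\E A^2B^2+3\kappa\,\E B^4
 \le L^d\big(\alpha^2+8L^{-1/2}\alpha\beta+3\kappa L^{-1}\beta^2\big)\le L^d(\alpha+\beta)^2,
\]
which proves \eqref{eq:Bonami}.

Now take $H=g(\theta)$. By independence $\E H=g(t,t,\dots)$, and we may assume that this number is nonzero. Since $\E H^2\ge(\E H)^2$, the Paley--Zygmund inequality and \eqref{eq:Bonami} give
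\[
 \p\big(|H|\ge\tfrac12|\E H|\big)\ge\p\big(H^2\ge\tfrac14\E H^2\big)\ge\frac9{16}\,\frac{(\E H^2)^2}{\E H^4}\ge\frac9{16}L^{-d}.
\]

\end{document}
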